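\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H^*}

\title{Coupling with slit stochastic L\"owner evolution\\ characterizes the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A $(\delta,\sigma)$-SLE, or slit holomorphic stochastic flow, is the solution of the Stratonovich equation
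\[
 d^{\mathrm S}G_t=\delta\circ G_t\,dt+\sigma\circ G_t\,d^{\mathrm S}B_t,\qquad G_0=\mathrm{id},
\]
in a simply connected domain. The vector field $\sigma$ generates M\"obius automorphisms, and $\delta$ is tangent to the boundary except for one simple pole. These flows were introduced in \cite{ITV14} and include the chordal, dipolar and radial SLE. A random distribution $\Phi$, independent of $B$, is \emph{coupled} to the flow if
\[
 \Phi\circ G_t+\Re(m\log G_t')
\]
has the law of $\Phi$. The constant $m$ is the order of the field.

The couplings of classical SLE with the Gaussian free field (GFF) are due to Schramm and Sheffield \cite{SS13}, Dub\'edat \cite{Dub09} and Sheffield \cite{She16}. Further boundary conditions are treated in \cite{IK13,Kan13}. For general flows, Tochin and Vasil'ev considered a Gaussian field whose covariance $\Gamma$ is a Green's function. They showed that a local form of the coupling is equivalent to the system
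\[
 \Lc_\delta\eta+\tfrac12\Lc_\sigma^2\eta=0,\qquad
 \Lc_\delta\Gamma+\Lc_\sigma\eta\otimes\Lc_\sigma\eta=0,\qquad
 \Lc_\sigma\Gamma=0
\]
for $\Gamma$ and the expectation $\eta$; see \cite{TV15} and \cite[Theorem 5.1]{Toc15}. The system has been solved when $\Gamma$ is prescribed to be the Dirichlet \cite{IKV15,TV15} or the Neumann \cite{Toc15} Green's function, and two more solutions are known for $\kappa=4$. In the conclusions to Chapter 5 of \cite{Toc15}, Tochin conjectures that this list is complete. He also asks which assumption must be relaxed in order to couple every $(\delta,\sigma)$-SLE. We know of no later work that settles either question.

Our main results are as follows.
\begin{enumerate}
\item The conjecture is true, and the list remains complete when nothing is assumed about the covariance and the field is not assumed Gaussian. Let $\Phi$ have a finite, non-constant expectation and be symmetric about it. If $\Phi$ is locally coupled to some $(\delta,\sigma)$-SLE, then, modulo additive constants, it is a multiple of one of the listed free fields (Theorem \ref{main}). The first moment cannot be replaced by any lower moment.
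\item Every $(\delta,\sigma)$-SLE, forward or reverse, can be coupled to a field of the usual order, if the function added to the GFF is allowed to be random (Theorem \ref{all}).
\end{enumerate}

The first result is a characterization of the GFF. Those of \cite{BPR20,BPR21,AP22,AW24} start from a spatial Markov or harmonicity property, which we do not assume. Our proof starts from an equation for the characteristic functional. Analytic continuation in the position of the pole of $\delta$ turns it into a conformal Ward identity (compare \cite{KM13}), which describes what happens when separate pieces of a test function are moved independently. These motions commute, and this determines the expectation, in the spirit of the commutation relations of \cite{Dub07}. A law of large numbers then shows that the field is Gaussian.

Section \ref{prel} fixes the notation. Section \ref{tech} contains the Ward identity and the other tools. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:all}. The proof of the second one uses only Section \ref{prel}.

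\section{Preliminaries}\label{prel}

\subsection{The flows}

After a M\"obius conjugation and a linear change of time (see \cite{Toc15}), every $(\delta,\sigma)$-SLE is given in the upper half-plane $\HH$ by
\begin{equation}\label{half}
 \sigma^{\HH}(z)=-\sqrt\kappa\,(1-qz^2),\qquad
 \delta^{\HH}(z)=\Big(\frac{2\epsilon}{z}-\nu\Big)(1-qz^2)+pz+rz^2 .
\end{equation}
Here $\kappa>0$, $q\in\{0,1,-1\}$ and $\nu,p,r\in\R$. In the forward case $\epsilon=1$, and $G_t$ maps a decreasing domain $D_t$ conformally onto $\HH$. In the reverse case $\epsilon=-1$, and $G_t$ is a univalent self-map of $\HH$. For a finite stopping time $T$ we have $G_{T+t}=\tilde G_t\circ G_T$, where $\tilde G$ is a copy of the flow independent of the past.

Until Section \ref{sec:all} we use the chart in which $\sigma$ is constant. Define functions $s,c$, a domain $S$ and a group $\Lambda$ by
\[
\begin{array}{c|c|c|c|c}
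q & s & c & S & \Lambda\\ \hline
0 & z & 1 & \HH & \{0\}\\
1 & \sinh z & \cosh z & \{0<\Im z<\pi/2\} & i\pi\mathbb Z\\
-1 & \sin z & \cos z & \HH & \pi\mathbb Z
\end{array}
\]
and put $X=c/s$ and $\tau=s/c$. Then $s'=c$, $c'=qs$, $c^2=1+qs^2$ and $X'=-s^{-2}$. The map $\tau\colon S\to\HH$ is conformal if $q\ge0$. It is the universal covering of $\HH\setminus\{i\}$ if $q=-1$. On $S$ we have
\begin{equation}\label{flat}
 \sigma=-\sqrt\kappa,\qquad \delta=2\epsilon X+V,\qquad V=-\nu+p\,sc+r\,s^2,
\end{equation}
so that $G_t(z)=z+\int_0^t\delta(G_u(z))\,du-\sqrt\kappa B_t$. The function $\delta$ is meromorphic in $\C$, real on $\R$ and $\Lambda$-periodic. Its poles are the points of $\Lambda$, and they are simple with residue $2\epsilon$. We write
\[
 \delta_u(z)=\delta(z-u),\qquad \Omega=\{(z,w)\in S^2\colon z-w\notin\Lambda\}.
\]

\subsection{Fields and coupling}

Let $\Hc$ be the space of real $f\in C_c^\infty(S)$ with $\int f=0$. A \emph{field} is a random continuous linear functional on $\Hc$, that is, a random distribution modulo additive constants. A field of \emph{order} $m\in\C$ transforms under a conformal map $G$ by
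\[
 G^*\Phi[f]=\Phi[G_*f]+\int f\,\Re(m\log G'),\qquad G_*f=|(G^{-1})'|^2\,f\circ G^{-1}.
\]
This is the pre-pre-Schwarzian rule of \cite{Toc15} with $\mu=m/2$ and $\mu^*=\bar m/2$. The usual orders are $i\chi$ in the forward case and $Q$ in the reverse case, where
\[
 \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad Q=\frac2{\sqrt\kappa}+\frac{\sqrt\kappa}2 .
\]
Let $T[f]$ be the smallest lifetime of a trajectory $G_t(z)$ with $z\in\supp f$. Stopping times refer to $B$, which is independent of $\Phi$.

\begin{definition}
A field $\Phi$ is \emph{coupled} to the flow if $G_T^*\Phi[f]$ has the law of $\Phi[f]$ for all $f\in\Hc$ and all finite stopping times $T<T[f]$. It is \emph{locally coupled} if for each $f$ there is an a.s.\ positive stopping time $T$ such that $G^*_{t\wedge T}\Phi[f]$ has the law of $\Phi[f]$ for all $t$. In the latter condition any convention may be used on the event $t\wedge T\ge T[f]$.
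\end{definition}

Local coupling in the sense of \cite{Toc15} implies ours, as one sees by letting the localizing times tend to infinity. The same definitions apply on $\HH$, and $\tau^*$ takes a locally coupled field on $\HH$ to a locally coupled field on $S$. For $q=-1$, working on $S$ disregards the single point $i$ and admits fields that are multivalued around it.

We call $\Phi$ \emph{integrable} if $\E|\Phi[f]|<\infty$ for all $f$. We then write $\eta=\E\Phi$ and $\Psi=\Phi-\eta$, and call $\Phi$ \emph{symmetric} if $\Psi[f]$ and $-\Psi[f]$ have the same law for every $f$. Every Gaussian field has both properties.

\section{Some technical propositions}\label{tech}

In this section $\Phi$ is integrable and symmetric. The seminorm $\E|\Phi[f]|$ is lower semicontinuous by Fatou's lemma. It is therefore continuous on each Fr\'echet space of test functions supported in a fixed compact set. Hence $\eta$ is a distribution modulo constants, and the real functional
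\[
 \psi[f]=\E e^{i\Psi[f]}
\]
has the jointly continuous derivative $\psi'_f[g]=-\E\big(\Psi[g]\sin\Psi[f]\big)$. Linear functionals are extended complex-linearly when needed.

For a vector field $v$ holomorphic near $\supp f$, put $D_vf=\partial(vf)+\bar\partial(\bar vf)$. The derivatives along the flow of $v$ are
\[
 \Lc_v\psi[f]=-\psi'_f[D_vf],\qquad \Lc_v\eta[f]=-\eta[D_vf]+\int f\,\Re(mv').
\]
We set $\Ac=\Lc_\delta+\frac12\Lc_\sigma^2$ and $j=\Lc_\sigma\eta=-\sqrt\kappa\,\partial_x\eta$.

\subsection{The equations of the coupling}

\begin{proposition}\label{eqs}
If $\Phi$ is locally coupled, then
\begin{equation}\label{mean}
 \Ac\eta[f]=0,\qquad f\in\Hc.
\end{equation}
If moreover $j$ is not constant, or $\Phi$ is Gaussian, then
\begin{equation}\label{psi}
 \Lc_\sigma\psi[f]=0,\qquad \Lc_\delta\psi[f]=\tfrac12\,j[f]^2\,\psi[f],\qquad f\in\Hc.
\end{equation}
Conversely, \eqref{mean} and \eqref{psi} imply that $\Phi$ is coupled.
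\end{proposition}

\begin{proof}
Put $f_t=G_{t*}f$, $\psi_t=\psi[f_t]$ and $\eta_t=G_t^*\eta[f]-\eta[f]$. Given $B$, the expectation of $\exp(iG_t^*\Phi[f])$ is $e^{i\eta[f]}e^{i\eta_t}\psi_t$. The map $g_t=G_t+\sqrt\kappa B_t$ is continuously differentiable in $t$, so It\^o's formula gives
\[
 d\eta_t=\Ac\eta[f_t]\,dt+j[f_t]\,dB_t .
\]
If $\Lc_\sigma\psi=0$, then $\psi$ is invariant under real translations. In that case $\psi_t=\psi[g_{t*}f]$, and
\begin{equation}\label{dpsi}
 d\psi_t=\Lc_\delta\psi[f_t]\,dt .
\end{equation}
Thus \eqref{mean} and \eqref{psi} make $e^{i\eta_t}\psi_t$ a local martingale on $[0,T[f])$. It is bounded by $1$, and optional stopping proves the last assertion.

Now let $\Phi$ be locally coupled, with stopping time $T$. Let $R$ be the first time at which $t+|B_t|$ reaches a small constant. Then $R<T[f]$ and $\mathbb P(R<t)=o(t)$. Up to time $R$ we have $f_t=f+\sqrt\kappa B_t\,\partial_xf+O(t+B_t^2)$ in every $C^k$ norm. With $t'=t\wedge T\wedge R$ we obtain, as $t\to0$,
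\begin{equation}\label{small}
 \E\big(e^{i\eta_{t'}}\psi_{t'}\big)=\psi[f]+o(t).
\end{equation}
Since $\E t'=t+o(t)$, It\^o's formula gives
\[
 \E\sin\eta_{t'}=t\,\Ac\eta[f]+o(t),\qquad \E\cos\eta_{t'}=1-\tfrac t2\,j[f]^2+o(t).
\]
Also, $\eta_{t'}=j[f]B_{t'}+o(\sqrt t)$ and $\psi_{t'}=\psi[f]+\Lc_\sigma\psi[f]B_{t'}+o(\sqrt t)$ in $L^2$. The imaginary part of \eqref{small} therefore yields
\[
 \Ac\eta[f]\,\psi[f]+j[f]\,\Lc_\sigma\psi[f]=0 .
\]
Replace $f$ by $af$, divide by $a$ and let $a\to0$. This gives \eqref{mean}, and hence $j[f]\,\Lc_\sigma\psi[f]=0$.

If $j$ is not constant, then $j[f]\ne0$ on a dense set, and so $\Lc_\sigma\psi=0$. If $j$ is constant and $\Phi$ is Gaussian with covariance $\Gamma$, then $\eta_t=0$ and \eqref{small} gives $\Ac\psi=0$. This means $(\Lc_\sigma\Gamma[f,f])^2=4\Ac\Gamma[f,f]$. The two sides have different degrees in $f$, so again $\Lc_\sigma\psi=0$. In both cases \eqref{dpsi} holds, and the real part of \eqref{small} gives the second equation in \eqref{psi}.
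\end{proof}

\subsection{The Ward identity}

A finite family of closed discs in $S$, and also its union $K$, is called \emph{admissible} if all $\Lambda$-translates of the discs are pairwise disjoint. Put $\hat K=(K\cup\bar K)+\Lambda$, where the bar denotes complex conjugation. This is a locally finite union of disjoint discs. Its complement is connected and contains $\R$. For real $u$ define $j_f(u)=j[f(\cdot+u)]$.

\begin{proposition}\label{ward}
Assume \eqref{psi}. Let $K$ be admissible, and let $f\in\Hc$ be supported in $K$. Then $j_f^2$ extends holomorphically to $\C\setminus\hat K$. For every $v$ holomorphic near $K$,
\begin{equation}\label{W}
 \Lc_v\psi[f]=W_v[f,f]\,\psi[f],\qquad
 W_v[f,f]=-\frac\epsilon2\,\Re\frac1{2\pi i}\oint v(u)\,j_f(u)^2\,du,
\end{equation}
where the contour consists of circles closely surrounding the discs of $K$. The symmetric bilinear form $W_v$ is continuous.
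\end{proposition}

Note that $v$ may be chosen independently on the different discs.

\begin{proof}
Translating \eqref{psi} gives
\begin{equation}\label{shift}
 \Lc_{\delta_u}\psi[f]=\tfrac12\,j_f(u)^2\,\psi[f],\qquad u\in\R .
\end{equation}
The left-hand side is the restriction to $\R$ of
\[
 F(u)=-\psi'_f\big[\partial(\delta(z-u)f)+\bar\partial(\delta(\bar z-u)f)\big],
\]
which is holomorphic in $\C\setminus\hat K$. Applying this to a small multiple of $f$, for which $\psi\ne0$, gives the extension of $j_f^2$. Then $F=\frac12j_f^2\,\psi[f]$ throughout $\C\setminus\hat K$. For $z$ near $K$,
\[
 \frac1{2\pi i}\oint v(u)\delta(z-u)\,du=-2\epsilon v(z),\qquad \oint v(u)\delta(\bar z-u)\,du=0 .
\]
Hence $\frac1{2\pi i}\oint vF=2\epsilon\,\psi'_f[\partial(vf)]$. Since $\Lc_v\psi[f]=-2\Re\psi'_f[\partial(vf)]$, this proves \eqref{W}. Finally, $W_v[f,f]=\Lc_v\psi[f]/\psi[f]$ is continuous near $f=0$, and hence everywhere by homogeneity.
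\end{proof}

By \eqref{W} and \eqref{shift}, $W_{\delta_u}[f,g]=\frac12j_f(u)j_g(u)$ for real $u$. Also, $W_v[f,f]=0$ if $v$ vanishes near $\supp f$.

\subsection{Regularity and the two-point kernel}

Let $A$ be a distribution on an open subset of $S$ (then $n=1$) or of $\Omega$ (then $n=2$). We say that $A$ has \emph{weights} $(\alpha_k,\beta_k)$ in $z_k$ when its Lie derivative is taken to be
\[
 \Lc_vA=\sum_{k=1}^n\Big(v(z_k)\partial_k+\overline{v(z_k)}\,\bar\partial_k+\alpha_kv'(z_k)+\beta_k\overline{v'(z_k)}\Big)A .
\]
If $\alpha_k=0$, then $\partial_k$ commutes with $\Lc_v$ and raises $\alpha_k$ to $1$. The same holds for $\bar\partial_k$ and $\beta_k$.

\begin{lemma}\label{sep}
If some weight is non-zero, then locally $A=\sum_l\varphi_l\,\Lc_{\delta_{u_l}}A$, where the sum is finite, and the real numbers $u_l$ and the smooth functions $\varphi_l$ do not depend on $A$.
\end{lemma}

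\begin{proof}
The points $z_k,\bar z_k$ are distinct modulo $\Lambda$. So the $4n$ functions
\[
 \delta(z_k-u),\quad\delta(\bar z_k-u),\quad\delta'(z_k-u),\quad\delta'(\bar z_k-u)
\]
of $u$ have independent principal parts, and are linearly independent on $\R$. Choose $4n$ real numbers $u_l$ at which the matrix of their values is invertible. It stays invertible when the $z_k$ vary slightly. Inverting it expresses $\alpha_kA$ and $\beta_kA$ through the $\Lc_{\delta_{u_l}}A$.
\end{proof}

\begin{lemma}\label{smooth}
Assume \eqref{mean}. Then $\eta$ is smooth. If $j$ is harmonic, then so is $\eta$, and the holomorphic function $h=2\partial\eta$ satisfies
\begin{equation}\label{ode}
 j=-\sqrt\kappa\,\Re h,\qquad \delta h+m\delta'+\tfrac\kappa2h'=\mathrm{const}.
\end{equation}
If $j$ is constant, then $\eta$ is constant and $m=0$.
\end{lemma}

\begin{proof}
Equation \eqref{mean} says that $\frac\kappa2\partial_x^2\eta+\delta\partial\eta+\bar\delta\bar\partial\eta+\Re(m\delta')$ is constant. By H\"ormander's theorem \cite{Hor67}, an operator $X_1^2+X_0$ is hypoelliptic if the Lie algebra generated by the real vector fields $X_0,X_1$ spans every tangent space. (This is a standard tool for SLE observables; see \cite{KV26}.) Here the algebra contains $\partial_x$ and the vector fields $\delta^{(k)}$, $k\ge0$. They span at each $z\in S$, because the analytic function $u\mapsto\delta(z-u)-\delta(\bar z-u)$ is not identically zero. So $\eta$ is smooth.

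Let $j$ be harmonic. Then $A=\Delta\eta$, with weights $(1,1)$, satisfies $\partial_xA=0$ and $\Lc_\delta A=0$. Hence $\Lc_{\delta_u}A=0$ for all real $u$, and $A=0$ by Lemma \ref{sep}. This gives \eqref{ode}. If $j$ is constant, then so is $h$, and the pole of $\delta$ forces $m=h=0$.
\end{proof}

If $\Phi$ had a covariance $\Gamma$, the kernel in the next proposition would be $\partial_z\partial_w\Gamma$. We construct it without second moments.

\begin{proposition}\label{kernel}
Assume \eqref{mean} and \eqref{psi}. There is a smooth function $J$ on $\Omega$, with weights $(1,0)$ in each variable, such that
\begin{equation}\label{J}
 \Lc_{\delta_u}J(z,w)=-\partial j(z-u)\,\partial j(w-u),\qquad u\in\R .
\end{equation}
It is symmetric and invariant under simultaneous real translations, and $\bar\partial_z\bar\partial_wJ$ is real.
\end{proposition}

\begin{proof}
By Lemma \ref{sep}, a distributional solution of \eqref{J} on an open subset of $\Omega$ is smooth and unique. So local solutions glue, and the symmetry and translation invariance follow. It suffices to construct $J$ on $U_1\times U_2$, where $U_0,U_1,U_2$ are the interiors of an admissible triple of discs.

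Fix $\phi\in C_c^\infty(U_0)$ with integral one, and put $\tilde f=f-\phi\int f$. For $k=1,2$ let $v_k$ be holomorphic near the closure of $U_k$ and zero near the other two discs. Take $f\in C_c^\infty(U_1)$ and $g\in C_c^\infty(U_2)$, scaled so that $\psi[\tilde f+\tilde g]>0$. Let $f_a$ and $g_b$ be their images under the flows of $v_1$ and $v_2$ at small times $a$ and $b$. By \eqref{W},
\[
 \partial_a\log\psi[\tilde f_a+\tilde g_b]=W_{v_1}[\tilde f_a,\tilde f_a]+2W_{v_1}[\tilde f_a,\tilde g_b],
\]
and similarly for $\partial_b$. Both mixed derivatives exist and are continuous. They are therefore equal:
\begin{equation}\label{comm}
 2W_{v_1}[\tilde f,D_{v_2}g]=2W_{v_2}[D_{v_1}f,\tilde g].
\end{equation}

Every test function on a disc with zero integral is the divergence of a compactly supported vector field. So it is a sum of functions $D_vf$ with $v=1$ or $v=i$. Define $\Gamma[D_{v_1}f,D_{v_2}g]$ to be the common value in \eqref{comm}, and extend bilinearly. The left-hand side shows that the result does not depend on the decomposition of the second argument. The right-hand side shows the same for the first. Thus $\Gamma$ is a bilinear form on pairs of test functions with zero integral, and for such $f,g$,
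\[
 \Gamma[D_{v_1}f,g]=2W_{v_1}[f,g],\qquad \Gamma[f,D_{v_2}g]=2W_{v_2}[f,g].
\]
Taking $v_k=\delta_u$ near $U_k$ and adding, we obtain
\[
 \Gamma[D_{\delta_u}f,g]+\Gamma[f,D_{\delta_u}g]=j_f(u)j_g(u).
\]
Now put $J[f,g]=\Gamma[\partial f,\partial g]$ for arbitrary test functions $f,g$. This form is continuous because the $W_v$ are, so it is a distribution on $U_1\times U_2$. The last identity gives \eqref{J}. Finally, $16\,\bar\partial_z\bar\partial_wJ[f,g]=\Gamma[\Delta f,\Delta g]$ is real for real $f,g$.
\end{proof}

\subsection{Uniqueness of the characteristic functional}

Fix a smooth radial probability density supported in the unit disc. Let $\phi_{z,\rho}$ be its image on the disc with center $z$ and radius $\rho$. We call $\phi_{z,\rho}-\phi_{w,\rho}$ a \emph{dipole}.

\begin{proposition}\label{unique}
Let $\Gamma$ be a symmetric kernel, positive semidefinite on $\Hc$. Suppose that either $\Gamma=0$, or $\Gamma$ is smooth on $\Omega$ with logarithmic singularities on $S^2\setminus\Omega$, and $\Gamma+\log|z-w|$ is smooth near the diagonal. If $\psi$ and $e^{-\Gamma[f,f]/2}$ both satisfy \eqref{psi} with the same $j$, then they are equal.
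\end{proposition}

\begin{proof}
Write $\|f\|^2=\Gamma[f,f]$ and $\Xi[f]=\psi[f]e^{\|f\|^2/2}$. Proposition \ref{ward} applies to both functionals, with the same $W_v$. Hence $\Lc_v\Xi[f]=0$ whenever $f$ is supported in an admissible set. Let $d_1,\dots,d_N$ be dipoles whose $2N$ discs are admissible. Then
\[
 \Xi_N(t_1,\dots,t_N)=\Xi[t_1d_1+\dots+t_Nd_N]
\]
does not change when the discs are continuously translated or dilated through admissible families. Any two such families can be joined in this way: shrink the discs first, and then move their centers. So $\Xi_N$ does not depend on the dipoles. In particular it is even in each variable, because the two discs of a dipole can be interchanged.

\smallskip\noindent\emph{Averages of admissible dipoles.}
Take $d_k=\phi_{z_k,\rho}-\phi_{z_k+3\rho,\rho}$, with fixed points $z_k$ distinct modulo $\Lambda$, and let $\rho\to0$. The matrix $\Gamma[d_k,d_l]$ tends to $b$ times the identity, where $b\ge0$ does not depend on $N$. By L\'evy's continuity theorem, $\Xi_N(t)e^{-b|t|^2/2}$ is the characteristic function of a vector $(\xi_1,\dots,\xi_N)$. Its law is invariant under changes of signs, and all coordinates have one law, which does not depend on $N$.

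Let $\bar\xi_N$ be the mean of the coordinates, and let $\mathcal N$ be an independent standard normal variable. For any admissible average $F=\frac1N\sum d_k$, comparison of characteristic functions gives
\begin{equation}\label{law}
 \Psi[F]+\sqrt{b/N}\,\mathcal N\ \overset{\text{law}}{=}\ \bar\xi_N+\|F\|\,\mathcal N .
\end{equation}
The case $N=1$ shows that $\xi_1$ is integrable. Averaging over the signs, we get for every $M>0$
\[
 e_N:=\E|\bar\xi_N|\le\frac1N\,\E\Big(\sum\xi_k^2\Big)^{1/2}\le\frac M{\sqrt N}+\E\big(|\xi_1|;\,|\xi_1|>M\big).
\]
Hence $e_N\to0$. By \eqref{law} and Jensen's inequality,
\begin{equation}\label{L1}
 \E|\Psi[F]|\le e_N+\|F\| .
\end{equation}

\smallskip\noindent\emph{Random sampling.}
Every $f\in\Hc$ is a multiple of a difference of two smooth, compactly supported probability densities. We may assume that it equals such a difference. Sample $z_1,\dots,z_N$ from the first density and $w_1,\dots,w_N$ from the second, independently of each other and of $\Psi$. Put
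\[
 \rho=N^{-2},\qquad F_N=\frac1N\sum_{k=1}^N(\phi_{z_k,\rho}-\phi_{w_k,\rho}),\qquad f_N=\E F_N=f*\phi_{0,\rho}.
\]
Then $f_N\to f$ in $\Hc$. A dipole $d$ of radius $\rho$ with centers in a fixed compact set has $\|d\|^2=O(\log N)$. Therefore $\E\|F_N-f_N\|^2=O(N^{-1}\log N)$. Such a dipole, admissible or not, is a sum of two admissible ones. So \eqref{L1} gives $\E|\Psi[d]|=O(\sqrt{\log N})$.

Let $F_N'$ be an independent copy of $F_N$. Then $\frac12(F_N-F_N')$ is an average of $2N$ dipoles, and it is admissible with probability $1-O(N^2\rho^2)$. Consequently,
\[
 \E|\Psi[F_N-F_N']|\le2e_{2N}+\E\|F_N-F_N'\|+O\big(N^{-2}\sqrt{\log N}\big)\to0 .
\]
Averaging over $F_N'$ gives $\E|\Psi[F_N-f_N]|\to0$. Thus $\Psi[F_N]\to\Psi[f]$ in $L^1$, while $\|F_N\|\to\|f\|$ in probability. Passing to the limit in \eqref{law} shows that $\Psi[f]$ has the law of $\|f\|\,\mathcal N$.
\end{proof}

\section{Coupling between SLE and a symmetric field}\label{sec:main}

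The flows that admit a coupling are singled out by the relations
\begin{equation}\label{cond}
 \nu p=(\kappa-6\epsilon)\,r,\qquad \nu r=q\,(\kappa-6\epsilon)\,p .
\end{equation}

\begin{theorem}\label{main}
Let $\Phi$ be an integrable symmetric field of any order $m\in\C$. Suppose that its expectation is not constant, or that $\Phi$ is Gaussian and not a.s.\ constant in $z$. For any forward or reverse $(\delta,\sigma)$-SLE the following are equivalent.
\begin{enumerate}
\item $\Phi$ is locally coupled to the flow.
\item $\Phi$ is coupled to the flow.
\item $\Phi$ is Gaussian and, after $\Phi$ and $m$ are multiplied by a non-zero real number, the flow and the field are given by a row of Table \ref{table}.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|l|c|c|c|}
\hline
 & Flow & $m$ & $\eta(z)$ & $\Gamma(z,w)$\\ \hline
1 & forward, \eqref{cond} & $i\chi$ &
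 $-\frac{2}{\sqrt\kappa}\arg s(z)-\frac{\nu}{\sqrt\kappa}\Im z$ &
 $-\log\Big|\frac{s(z-w)}{s(z-\bar w)}\Big|$\\ \hline
2 & reverse, \eqref{cond} & $Q$ &
 $\frac{2}{\sqrt\kappa}\log|s(z)|-\frac{\nu}{\sqrt\kappa}\Re z$ &
 $-\log|s(z-w)s(z-\bar w)|$\\ \hline
3 & \parbox{37mm}{forward, $q=\pm1$,\\ $\kappa=4$, $\nu=p=r=0$} & $0$ &
 $-\arg\tau(z/2)$ &
 $-\log\Big|\frac{\tau((z-w)/2)}{\tau((z-\bar w)/2)}\Big|$\\ \hline
\end{tabular}
\caption{The couplings in the chart $S$: order, expectation and covariance.}
\label{table}
\end{table}

\begin{remark}
The table is the list of \cite{Toc15}, so the theorem contains Tochin's conjecture. Since $\tau(z)-\tau(w)=s(z-w)/(c(z)c(w))$, the covariances in rows 1 and 2 are the Dirichlet and Neumann Green's functions. The solutions of \eqref{cond} are:
\begin{itemize}
\item $p=r=0$, the chordal, dipolar and radial SLE with drift;
\item $q=\nu=r=0$;
\item $q=1$, $\nu=\pm(\kappa-6\epsilon)$, $r=\pm p$;
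\item $\epsilon=1$, $\kappa=6$, $\nu=0$.
\end{itemize}
Row 3 is the Dirichlet--Neumann field if $q=1$. If $q=-1$ it is the twisted field, whose centered part is $2^{-1/2}\big(\Psi_1(z/2)-\Psi_1((z+\pi)/2)\big)$ for the centered field $\Psi_1$ of row 1. (The twisted expectation printed in \cite{Toc15} has an extra factor $2$.) A Riemann--Hilbert condition on one side of the strip is also considered in \cite{IK13}. Unless this condition is Dirichlet or Neumann, its Green's function is not symmetric in $z$ and $w$, so it is not the covariance of a real field.
\end{remark}

\begin{remark}\label{sharp}
None of the hypotheses can be dropped. Consider the Cauchy white noise, with characteristic functional $\exp(-\int|f|)$. Since $\int|G_*f|=\int|f|$, adding an independent copy of it to a field from the table preserves the coupling. The sum is symmetric about $\eta$ and has all moments of order less than one. The need for the other two hypotheses is shown in Remark \ref{sharp2}.
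\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly 2 implies 1.

\medskip\noindent\textbf{1$\Rightarrow$3.}
Proposition \ref{eqs} gives \eqref{mean}. Suppose that $j$ is constant. Then $\eta$ is constant by Lemma \ref{smooth}, so $\Phi$ is Gaussian by hypothesis and \eqref{psi} holds. Proposition \ref{unique} with $\Gamma=0$ shows that $\Phi$ vanishes on $\Hc$, which is excluded. Hence $j$ is not constant, and \eqref{psi} holds. Let $J$ be the kernel from Proposition \ref{kernel}.

\smallskip\noindent\emph{Step 1. The expectation is harmonic.}
Put $\ell=\Delta j$ and $E=16\,\bar\partial_z\bar\partial_wJ$. The function $E$ is real and has weights $(1,1)$ in each variable. By \eqref{J},
\[
 F_{z,w}(u):=\ell(z-u)\,\ell(w-u)=-\Lc_{\delta_u}E(z,w),\qquad u\in\R .
\]
The right-hand side extends meromorphically in $u$, with poles only in $\{z,\bar z,w,\bar w\}+\Lambda$. They are at most double, and the coefficients of $(u-z)^{-2}$ and $(u-w)^{-2}$ both equal $2\epsilon E(z,w)$.

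Suppose that $\ell$ has no zeros in some small disc. The identity shows that this disc contains disjoint discs $U_1,U_2$ with $E\ne0$ on $U_1\times U_2$. Fix distinct $w,w'\in U_2$. For $z\in U_1$, the meromorphic function $F_{z,w}/F_{z,w'}$ equals $\ell(w-u)/\ell(w'-u)$ for small real $u$. It therefore does not depend on $z$. Its value at $u=z$ is the real number $E(z,w)/E(z,w')$. So it is real on $U_1$, and hence constant. But it has a pole at $u=w$, which is a contradiction.

Thus $j$ is harmonic, and \eqref{ode} holds with $h'\not\equiv0$.

\smallskip\noindent\emph{Step 2. A functional equation.}
Now $\bar\partial_zJ$ and $\bar\partial_wJ$ are annihilated by all $\Lc_{\delta_u}$, so they vanish by Lemma \ref{sep}. Being holomorphic, symmetric and translation invariant, $J$ has the form $-\frac\kappa4A(z-w)$, with $A$ even and holomorphic in $(S-S)\setminus\Lambda$. Equation \eqref{J} becomes
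\begin{equation}\label{fe}
 h'(z)h'(w)=(\delta(z)-\delta(w))A'(z-w)+(\delta'(z)+\delta'(w))A(z-w).
\end{equation}
In particular $A\not\equiv0$. For fixed $d=z-w$ the right-hand side is meromorphic in $w\in\C$. Using this repeatedly with $d=i\pi/4$, we continue $h'$ meromorphically to $\C$, and \eqref{fe} persists. For generic $d$ it gives
\[
 w^2h'(w)\,h'(w+d)\to-2\epsilon A(d),\qquad w\to0 .
\]
So $h'$ has a double pole at $0$ and is proportional to $A$. We can write
\[
 h'=-\lambda P,\qquad A=-\tfrac\epsilon2\lambda^2P,\qquad P(z)=z^{-2}+P_0+O(z^2),
\]
where $P$ is even and $\lambda\in\C\setminus\{0\}$. Letting $w\to z$ in \eqref{fe} gives $-2\epsilon P^2=\frac16\delta'''+2P_0\delta'$. We have $X'''=-6s^{-4}-4qs^{-2}$ and $V'''=4qV'$. With $\beta=P_0+q/3$ it follows that
\begin{equation}\label{P2}
 P^2=s^{-4}+2\beta s^{-2}-\epsilon\beta\big(p(2c^2-1)+2r\,sc\big).
\end{equation}

\smallskip\noindent\emph{Step 3. The flows.}
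Put $n=m/\lambda$. There are two cases.

\smallskip\noindent\textbf{Case $\beta=0$.}
Then $P=s^{-2}$, and $h=\lambda(X+\alpha)$ with $\alpha\in\C$. Equation \eqref{ode} says that
\[
 \big(2\epsilon(1-n)-\tfrac\kappa2\big)s^{-2}+(2\epsilon\alpha-\nu)X+\big((1+2n)r+\alpha p\big)sc+\big(q(1+2n)p+\alpha r\big)s^2
\]
is constant. The functions $1,s^{-2},X,sc,s^2$ are linearly independent. So this is equivalent to
\[
 n=1-\epsilon\kappa/4,\qquad \alpha=\epsilon\nu/2,\qquad\text{and \eqref{cond}.}
\]

\smallskip\noindent\textbf{Case $\beta\ne0$.}
Since $P$ is even, \eqref{P2} gives $r=0$. Suppose that $p\ne0$. Let $z\to\infty$ along a ray in $S$, horizontal if $q=1$ and vertical otherwise. By \eqref{P2}, $P^2/c^2$ has a non-zero limit. Hence so do $h'/c$ and, by integration, $h/s$. Then $|\delta h|$ is comparable to $|s^2c|$, while all other terms of \eqref{ode} are $O(|c|^2)=o(|s^2c|)$. This is impossible, so $p=0$.

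Now $(s^2P)^2=1+2\beta s^2$. The right-hand side has a zero, which must be multiple, so $c$ vanishes there. This forces $q\ne0$ and $2\beta=q$. Thus $P=c/s^2$ and $h=\lambda(1/s+\alpha)$. Equation \eqref{ode} says that
\[
 \big(2\epsilon-\tfrac\kappa2\big)\frac c{s^2}-\frac{2\epsilon n}{s^2}-\frac\nu s+2\epsilon\alpha\frac cs
\]
is constant. For $q\neq0$ this is equivalent to $\epsilon=1$, $\kappa=4$ and $n=\nu=\alpha=0$.

\smallskip
In both cases $h=\lambda(Y+\alpha)$, where $Y=X$ or $Y=1/s$.

\smallskip\noindent\emph{Step 4. The constant $\lambda$.}
Let $f=a(\phi_{z,\rho}-\phi_{w,\rho'})$ with admissible discs, where $a>0$ is so small that $\psi[f]\ne0$. By the mean value property, $j_f(u)=a\big(j(z-u)-j(w-u)\big)$ for real $u$. So the continuation of $j_f^2$ is meromorphic, with leading term $\frac\kappa4\lambda^2a^2(u-z)^{-2}$ at $u=z$. Let $v(u)=\zeta(u-z)$ near the first disc and $v=0$ near the second. Then \eqref{W} gives
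\[
 \Lc_v\psi[f]=\tfrac12a^2\Re(\zeta\gamma)\,\psi[f],\qquad \gamma=-\epsilon\kappa\lambda^2/4 .
\]
For $\zeta=i$ the flow of $v$ rotates the disc and preserves $f$, so $\gamma$ is real. For $\zeta=1$ it dilates the disc, so $\psi[f]$ is proportional to $\rho^{a^2\gamma/2}$. Since $|\psi|\le1$, letting $\rho\to0$ shows that $\gamma>0$.

Dividing $\Phi$ and $m$ by $\pm\sqrt\gamma$, we may assume that $\lambda=2i/\sqrt\kappa$ in the forward case and $\lambda=2/\sqrt\kappa$ in the reverse case. The function $Y$ has the primitive $L=\log s(z)$ or $L=\log\tau(z/2)$, respectively. Hence $m=\lambda n$ and $\eta=\Re\lambda(L+\alpha z)$ are as in the table.

\smallskip\noindent\emph{Step 5. The law of the field.}
The covariance in the corresponding row is
\[
 \Gamma(z,w)=-\Re\big(L(z-w)-\epsilon L(z-\bar w)\big).
\]
It satisfies $\Lc_\sigma\Gamma=0$. The addition formulas for $s$ and $c$ give
\begin{gather*}
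 (X(z)-X(w))X(z-w)=q-X(z)X(w),\qquad \frac{X(z)-X(w)}{s(z-w)}=-\frac1{s(z)s(w)},\\
 (V(z)-V(w))X(z-w)=\tfrac12\big(V'(z)+V'(w)\big).
\end{gather*}
So in every row $(\delta(z)-\delta(w))Y(z-w)=-2\epsilon Y(z)Y(w)$, up to terms that depend on one variable only. Such terms vanish on $\Hc$. It follows that $\Lc_\delta\Gamma$ equals $-4\Im Y(z)\Im Y(w)$ in the forward case and $-4\Re Y(z)\Re Y(w)$ in the reverse case. The first derivatives of $\Gamma$ are locally integrable, so this holds in the sense of distributions.

Modulo constants, $j=2\Im Y$ or $j=-2\Re Y$, respectively. Thus $\Lc_\delta\Gamma=-j\otimes j$, and $e^{-\Gamma[f,f]/2}$ satisfies \eqref{psi}. By Proposition \ref{unique}, $\Phi$ is Gaussian with covariance $\Gamma$.

\medskip\noindent\textbf{3$\Rightarrow$2.}
For the fields in the table, Step 3 verifies \eqref{mean} and Step 5 verifies \eqref{psi}. Proposition \ref{eqs} completes the proof.
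\end{proof}

\section{Coupling of an arbitrary $(\delta,\sigma)$-SLE}\label{sec:all}

We return to the half-plane chart \eqref{half}. Let $\Gamma_D(z,w)=\log|z-\bar w|-\log|z-w|$.

\begin{theorem}\label{all}
Every $(\delta,\sigma)$-SLE is coupled to an integrable field on $\HH$ of the form $\Phi_D+\Theta$. Here $\Phi_D$ is a centered GFF with covariance $\Gamma_D$, and $\Theta$ is a random locally integrable function. In the forward case the order is $i\chi$. In the reverse case the order may be $Q$ or any other number, and $\Theta$ is harmonic and independent of $\Phi_D$.
\end{theorem}

\begin{remark}\label{sharp2}
For a reverse flow that violates \eqref{cond}, we obtain a coupled integrable field of order $Q$. Its expectation is not constant, because $Q\ne0$. So the symmetry is needed in Theorem \ref{main}. For $m=0$ the reverse construction gives a non-zero, centered, symmetric coupled field. So the hypothesis on the expectation is needed as well.
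\end{remark}

\subsection{The reverse case}

The construction is related to zipping up for infinite time \cite{She16}. Let $\mathcal U$ be the set of univalent maps $F\colon\HH\to\C$, modulo composition on the left with affine maps of $\C$. It is compact by Koebe's distortion theorem. Sending the law of $F$ to the law of $F\circ G_t$, with $G_t$ independent of $F$, defines commuting continuous affine maps of the compact convex set of probability measures on $\mathcal U$. By the Markov--Kakutani theorem they have a common fixed point. Let $F$ have this law.

Let $\Phi_\C$ be an independent whole-plane GFF, with covariance $-\log|z-w|$ modulo constants, and put
\[
 \Phi=\Phi_\C\circ F+\Re(m\log F').
\]
Its conditional law depends only on the class of $F$, and it is integrable because $\mathcal U$ is compact. The field $G_t^*\Phi$ is given by the same formula with $F\circ G_t$ in place of $F$, so it has the law of $\Phi$. By the Markov property of the flow, $\E(e^{iG_t^*\Phi[f]}\mid B)$ is then a bounded continuous martingale. Optional stopping gives the coupling.

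On a simply connected proper subdomain of $\C$, the field $\Phi_\C$ is the sum of a zero-boundary GFF and an independent harmonic function modulo constants \cite{MS17}. Apply this to $F(\HH)$ and pull back by $F$. The first summand becomes a field $\Phi_D$ whose conditional law does not depend on $F$. This gives the required decomposition.\qed

\subsection{The forward case}

Let $T_z$ be the lifetime of $Z_t=G_t(z)$, and let $y(z)=-\Im(1/z)>0$. Put $y_t(z)=y(Z_t)$ for $t<T_z$ and $y_t(z)=0$ afterwards, and let $y_t[f]=\int fy_t$. Let $\Gamma_t$ be the Green's function of $D_t$, extended by zero. We use Hadamard's formula (see \cite{IKV15}),
\begin{equation}\label{had}
 \partial_t\Gamma_t(z,w)=-4y_t(z)y_t(w),\qquad z,w\in D_t .
\end{equation}
In particular, $4\int_0^\infty y_t(z)y_t(w)\,dt\le\Gamma_D(z,w)$ for all $z,w$.

\begin{lemma}\label{occ}
The function $I(z)=\E\int_0^\infty y_t(z)\,dt$ is locally integrable.
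\end{lemma}

\begin{proof}
Let $f\ge0$ be smooth with compact support in $\HH$, and put $y_*=\min(y,1)$. Then
\[
 \int f(z)\Gamma_D(z,w)\,dz\le C\,\frac{\Im w}{1+|w|^2}\le Cy_*(w).
\]
Put $a(t)=\E y_t[f]$ and $b(t)=\E y_*(G_t^{-1}(i))\in(0,1]$. Fix $T>0$ and take $w=G_T^{-1}(i)$. For $t\le T$, the point $G_t(w)$ is independent of the flow up to time $t$ and has the law of $G_{T-t}^{-1}(i)$. So \eqref{had} gives
\[
 4\int_0^Ta(t)\,b(T-t)\,dt\le C\,b(T).
\]
Take Laplace transforms in $T$ and cancel that of $b$, which is finite and positive. Letting the parameter tend to zero gives $\int_0^\infty a\le C/4$.
\end{proof}

For $t<T_z$ put $\theta_t=\arg Z_t\in(0,\pi)$ and
\[
 \Theta_t(z)=-\frac2{\sqrt\kappa}\,\theta_t-\chi\arg G_t'(z)+2\int_0^ty_u(z)\,dB_u .
\]
For the chordal SLE this process is constant in time, and the construction below reduces to the usual coupling.

\begin{lemma}\label{bound}
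There is a constant $C$, depending only on the flow, with $\E\sup_{t<T_z}|\Theta_t(z)|\le C(1+I(z))$.
\end{lemma}

\begin{proof}
It\^o's formula gives
\[
 d\arg(G_t'/G_t^2)=\big((\kappa-6)\Im Z^{-2}-2\nu y\big)dt-2\sqrt\kappa\,y\,dB .
\]
This also provides a version of $\int y\,dB$ that is continuous in $(t,z)$. Define $M$ by $M_0=0$ and $dM=\chi\Im Z^{-2}\,dt+y\,dB$. Then
\[
 d\Theta=(6-\kappa)\big(dM-\kappa^{-1/2}d\theta\big)+2\chi\nu y\,dt ,
\]
so it suffices to estimate $M$.

Call a process \emph{harmless} if it starts from zero, and its drift and the derivative of its quadratic variation are $O(y)$. By Doob's inequality its supremum has expectation $O(1+I(z))$. For every fixed $\rho>0$, the part of $M$ accumulated while $|Z|\ge\rho$ is harmless. For $|Z|\le1$, It\^o's formula gives
\begin{equation}\label{theta}
 d\theta=\sqrt\kappa\,dM+O(y)\,dt+O(y|Z|^2)\,dB .
\end{equation}
The error terms are harmless, because $y|Z|^2=\Im Z\le1$.

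\smallskip\noindent\textbf{Case $\kappa\le4$.}
Consider the bounded function $\varphi(|Z|)\,\theta(\pi-\theta)$, where $\varphi$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. For $\frac12\le|Z|\le1$ its drift is $O(y)$. Indeed, there the function is smooth up to the real axis and vanishes on it, and $\delta,\sigma$ are tangent to the axis. For $|Z|\le\frac12$, use \eqref{theta} and $\Im Z^{-2}=-2y^2\cot\theta$. The drift is
\[
 -(4-\kappa)(\pi-2\theta)\cot\theta\;y^2-\kappa y^2+O(y)\le-C^{-1}\big(|\chi\Im Z^{-2}|+y^2\big)+Cy .
\]
By localization, the integral of $|\chi\Im Z^{-2}|+y^2$ over the times with $|Z|\le\frac12$ has expectation $O(1+I(z))$. This gives the estimate for $M$.

\smallskip\noindent\textbf{Case $\kappa>4$.}
Put $a=1-4/\kappa\in(0,1)$. Near $0$ the equation $\delta F'+\frac12\sigma(\sigma F')'=0$ has a solution $F(z)=(-iz)^a(1+O(z))$. For a small $\rho_1\le1$, the function $\Re F$ is comparable to $|z|^a$ on $\HH\cap\{|z|\le\rho_1\}$, and $\Re F(Z_t)$ is a positive local martingale there. So there is $\rho_0<\rho_1$ such that the process started in $\{|z|\le\rho_0\}$ reaches $|Z|=\rho_1$ with probability at most $\frac12$.

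Consider the successive time intervals that begin when $|Z|\le\rho_0$ and end when $|Z|=\rho_1$ or at $T_z$. Their expected number is at most $2$. On each of them $\theta$ changes by at most $\pi$, and $\sqrt\kappa\,dM-d\theta$ is harmless by \eqref{theta}. Outside them $|Z|\ge\rho_0$, so $dM$ is harmless.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} in the forward case]
Put
\[
 \Theta(z)=\limsup_{t\uparrow T_z}\Theta_t(z),\qquad
 R(z,w)=\Gamma_D(z,w)-4\int_0^\infty y_t(z)y_t(w)\,dt .
\]
By the two lemmas, $\E|\Theta|$ is locally integrable.

We claim that $R$ is positive semidefinite. Fix $f\in C_c^\infty(\HH)$, a time $t$, and a non-zero $g\ge0$ in $C_c^\infty(D_t)$. For $t'>t$ close to $t$, \eqref{had} gives
\[
 (\Gamma_t-\Gamma_{t'})[f,g]=4\int_t^{t'}y_u[f]\,y_u[g]\,du .
\]
Points $z$ swallowed in the meantime give no extra term, because $\Gamma_u(z,w)\to0$ as $u\uparrow T_z$ for $w\in\supp g$. The form $\Gamma_t-\Gamma_{t'}$ is positive semidefinite, since $D_{t'}\subset D_t$. Apply the Cauchy--Schwarz inequality to it and let $t'\downarrow t$. For almost every $t$, the non-increasing function $\Gamma_t[f,f]$ then has derivative at most $-4y_t[f]^2$. Hence
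\begin{equation}\label{qv}
 4\int_0^\infty y_t[f]^2\,dt\le\Gamma_D[f,f],
\end{equation}
which proves the claim.

Given $B$, let $\Phi_R$ be a centered Gaussian field with covariance $R$, and put
\[
 \Phi_D[f]=\Phi_R[f]-2\int_0^\infty y_t[f]\,dB_t .
\]
By \eqref{qv}, the local martingale $\exp\big(-2i\int_0^t y_u[f]\,dB_u+2\int_0^t y_u[f]^2du\big)$ is bounded. Therefore $\E e^{i\Phi_D[f]}=e^{-\Gamma_D[f,f]/2}$, and a version of $\Phi_D$ is a GFF with covariance $\Gamma_D$. Define $\Phi=\Phi_D+\Theta$.

Let $T<T[f]$ be a finite stopping time. Mark with a tilde the objects built in the same way from $B_{T+\cdot}-B_T$. Then $\tilde\Phi$ is a copy of $\Phi$, independent of the flow up to time $T$. On $D_T$ we have
\begin{gather*}
 y_{T+t}=\tilde y_t\circ G_T,\qquad R(z,w)=\tilde R(G_T(z),G_T(w)),\\
 \Theta=\tilde\Theta\circ G_T-\chi\arg G_T'+2\int_0^Ty_t\,dB_t .
\end{gather*}
By the stochastic Fubini theorem, the last integral cancels the part of the integral in $\Phi_D[f]$ taken over $[0,T]$. So, given $B$, the variables $\Phi[f]$ and $G_T^*\tilde\Phi[f]$ are Gaussian with the same mean and variance. Hence they have the same law.
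\end{proof}

\section*{Conclusions and perspectives}

\begin{enumerate}
\item Tuples of jointly Gaussian fields, proposed in \cite{Toc15}, give no new couplings. Every real linear combination of the components is coupled. By Theorem \ref{main} it is a multiple, possibly zero, of a field from the table. The multiple is read off from the residue of $\partial\eta$ at the origin, so it depends linearly on the combination. Hence all components are multiples of a single field, modulo constants.

\item We have not classified the symmetric coupled fields without a first moment. It would be interesting to know whether all of them are built from the table and from Cauchy noise, as in Remark \ref{sharp}.

\item Theorem \ref{all} is an existence statement. We do not claim that its fields are unique or that they determine the curve. In the forward case, we do not know whether $\Theta$ can be harmonic and independent of $\Phi_D$ for a flow that violates \eqref{cond}.
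\end{enumerate}

\end{document}
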